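\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\at}{\hat{\alpha}_t}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The concentration threshold for largest sparse subgraphs\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\at(G_{n,p})$ be the greatest order of an induced subgraph of the random graph $G_{n,p}$ whose average degree is at most $t=t(n)$. Suppose that $np\to\infty$ and that $p$ and $t/(np)$ are at most $1-\eps$. We prove that $\at(G_{n,p})$ is concentrated on a bounded number of consecutive values if and only if $t+\ln n=o(np^{3/2})$. In that case two values suffice if $t$ is bounded away from $0$; in general three suffice and may be needed. In a smaller range we give the two values explicitly. This extends a theorem of Fountoulakis, Kang and McDiarmid. The proof shows that the sparsest sets change almost completely when a few pairs of vertices are resampled.
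\end{abstract}

\section{Introduction}\label{sec:intro}

For a set $S$ of vertices of a graph $G$, write $e(S)$ for the number of edges inside $S$. Call $S$ {\em $t$-sparse} if $e(S)\le t|S|/2$. The {\em $t$-sparsity number} $\at(G)$ is the greatest size of a $t$-sparse set, so $\hat\alpha_0$ is the independence number $\alpha$. We ask for which $p=p(n)$ and $t=t(n)$ the $t$-sparsity number of the binomial random graph $G_{n,p}$ is almost deterministic. A random integer is {\em concentrated on $s$ consecutive values} if some deterministic interval of $s$ integers contains it {\em asymptotically almost surely (a.a.s.)}, that is, with probability $1-o(1)$.

For $t=0$ and fixed $p$, concentration on two consecutive values goes back to Matula~\cite{Mat76} and to Bollob\'as and Erd\H{o}s~\cite{BoEr76}. Bohman and Hofstad extended it to $p>n^{-2/3+\eps}$~\cite{BH24} and then to $p\gg(\ln n/n)^{2/3}$~\cite{BH24b}. An argument of Sah and Sawhney, given in~\cite{BH24}, shows that it does not hold in general for smaller $p$.

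For $t>0$, the first-order behaviour at fixed $p$ was found by Kang and McDiarmid~\cite{KaMc10}. Fountoulakis, Kang and McDiarmid~\cite{FKM14} located $\at(G_{n,p})$ in an explicit interval of width about $t^2\ln\ln n/(p\ln n)$, for $p>n^{-1/3+\eps}$ and $t=o(\ln n/\ln\ln n)$. This gives two values when $t^2=o(p\ln n/\ln\ln n)$. Later two-point theorems cover subgraphs of a given density~\cite{BBSV19}, subgraphs with a prescribed number of edges~\cite{KSZ21}, and a wide family of graph classes that includes bounded average degree~\cite{AK26}. All three concern fixed $p$ and subgraphs of order $O(\ln n)$. For subgraphs of polynomial order in $G_{n,1/2}$, the extreme edge counts are known asymptotically~\cite{EG22}.

Our main result gives the exact threshold, jointly in $p$ and $t$.

\begin{theorem}\label{thm:main}
Fix $0<\eps<1/2$. Suppose that $np\to\infty$, $p\le1-\eps$ and $0\le t\le(1-\eps)np$.
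\begin{enumerate}
\item If $t+\ln n=o(np^{3/2})$, then $\at(G_{n,p})$ is concentrated on three consecutive values. If moreover $t\ge\eps$ or $t=0$, then it is concentrated on two consecutive values.
\item Otherwise, $\at(G_{n,p})$ is not concentrated on any bounded number of consecutive values.
\end{enumerate}
\end{theorem}

\noindent
For fixed $t>0$, the condition $p\gg\ln\ln n/\ln n$ of~\cite{FKM14} thus becomes $p\gg(\ln n/n)^{2/3}$. For fixed $p$, the condition $t^2=o(\ln n/\ln\ln n)$ becomes $t=o(n)$. Both new conditions are necessary. At the end of Section~\ref{sec:proof} we show that three values are needed for some $t\to0$. We claim no novelty for $t=0$.

Theorem~\ref{thm:main} does not name the values. We can do so in a smaller range, which contains that of~\cite{FKM14}. Put $q=1-p$ and
\[
\Lambda(x)=x\ln\frac xp+(1-x)\ln\frac{1-x}{q}\quad(0\le x\le p),\qquad \Lambda(x)=0\quad(x>p).
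\]

\begin{theorem}\label{thm:explicit}
For each $0<\eps<1/2$ there is $\gamma>0$ with the following property. Let $p\le1-\eps$ and $t\ge0$, and suppose that either
\begin{center}
(a) $p\ge n^{-1/2+\eps}$ and $t=o(\ln n)$,\qquad or\qquad (b) $(t+\ln n)/p\le n^\gamma$.
\end{center}
Let $k_0$ be the largest $k\le n$ with $\binom nk\exp\bigl(-\binom k2\Lambda(\frac t{k-1})\bigr)\ge pk^2\ln n$. Then $\at(G_{n,p})\in\{k_0,k_0+1\}$ a.a.s.
\end{theorem}

\noindent
The exponent $1/2$ is best possible: for $t=0$ and $n^{-2/3+\eps}<p\ll n^{-1/2}\ln n$, the first moment overestimates the answer by an unbounded amount~\cite{BH24}. We have not optimised $\gamma$.

For this reason we prove Theorem~\ref{thm:main} without locating $\at$. As in Chatterjee's work on superconcentration~\cite{Cha08}, we bound a variance by the overlap between optimal sets in two correlated graphs. Intermediate overlaps do not occur (the overlap gap property; see~\cite{Gam21}). We exclude large overlaps by running a reversible Markov chain across this gap, a device that Huang and Sellke~\cite{HS25} used for algorithmic lower bounds. Small overlaps are then reduced by switching and by Fourier analysis. We also borrow flat sets from Balister, Bollob\'as, Sahasrabudhe and Veremyev~\cite{BBSV19}, and the combination of a weak second moment bound with concentration from Frieze~\cite{Fri90}. The perturbation of $p$ in part (ii) is the idea of Sah and Sawhney, and the role of the total number of edges was identified for $t=0$ in~\cite{BH24b}.

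Section~\ref{sec:tools} collects our tools. Section~\ref{sec:second} contains the second moment calculations and the proof of Theorem~\ref{thm:explicit}. Overlaps are bounded in Sections~\ref{sec:overlap} and~\ref{sec:fourier}. Section~\ref{sec:delete} supplies an extra step needed for small $t$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Large deviations and noise}\label{sec:tools}

Throughout, $\eps$ is fixed, $p\le1-\eps$, $np\to\infty$ and $n$ is large. We pass to subsequences freely. We use the constants
\[
\theta=\eps/60,\qquad C_1=2+5/\theta,\qquad c_1=\theta/30,\qquad \gamma=1/(100C_1),\qquad a=\gamma/40 .
\]
Let $b=1/q$. Given $k=k(n)$, put
\[
N=\binom k2,\qquad \delta=\frac kn,\qquad L=\ln\frac1\delta,\qquad \eta=\delta^a,\qquad M=M_k=\min_{|S|=k}e(S).
\]
If $n^{\gamma/2}\le k=o(n)$, then $L\to\infty$, $L=O(\ln k)$, $k\eta^8\ge\sqrt k$, and $\eta L^C\to0$ for each fixed $C$. We use these facts without comment.

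Deleting a vertex of maximum degree shows that
\begin{equation}\label{eq:mono}
M_{k-1}\le(1-2/k)M_k .
\end{equation}
Hence $\at\ge k$ if and only if $M_k\le m_k:=\lfloor tk/2\rfloor$.

We recall some standard facts (see~\cite{JLR00} and~\cite[Section~2]{FKM14}). We have $\Pr(\Bin(N,p)\le y)\le\e^{-N\Lambda(y/N)}$, and $\Lambda(x)\sim\ln b$ if $x=o(p)$. Also
\begin{equation}\label{eq:quad}
\frac{(p-x)^2}{2p}\le\Lambda(x)\le\frac{(p-x)^2}{pq}\qquad(0\le x\le p).
\end{equation}
Given $k$ and $m$, a {\em solution} is a $k$-set spanning at most $m$ edges. The expected number of solutions is at most $\e^\Gamma$, where
\[
\Gamma=\Gamma(k,m)=\ln\binom nk-N\Lambda(m/N).
\]
For $t\le np$, a.a.s.
\begin{equation}\label{eq:order}
\at(G_{n,p})=\Theta(\kappa),\qquad\text{where }\kappa=(t+\ln(np))/p .
\end{equation}
Indeed, \eqref{eq:quad} gives $\Gamma(k,tk/2)\le-k$ once $k/\kappa$ exceeds a large constant. Conversely, a.a.s.\ $\alpha=\Omega(\ln(np)/p)$~\cite[Chapter~7]{JLR00}, and if $t\ge\ln(np)$ then a given set of $\lfloor t/(2p)\rfloor$ vertices is a.a.s.\ $t$-sparse.

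For $0\le m<pN$, write
\[
r=m/N,\qquad D=\Lambda(r),\qquad \beta=\ln\frac{p(1-r)}{rq}.
\]
Regarding $ND$ as a function of $N$, $m$ and $p$, we have
\begin{equation}\label{eq:deriv}
0\le\frac{\partial(ND)}{\partial N}\le\ln b,\qquad \frac{\partial(ND)}{\partial m}=-\beta,\qquad 0\le\frac{\partial(ND)}{\partial p}\le\frac Nq .
\end{equation}
Let $x_e$ indicate that the pair $e$ is an edge, and let $\Pr_r$ denote the law of $G_{n,r}$. On a set $Q$ of pairs, of which $e(Q)$ are edges, the density of $\Pr_r$ with respect to $\Pr$ is
\[
W_Q=\prod_{e\in Q}\Bigl(1+\frac{(r-p)(x_e-p)}{pq}\Bigr)=\exp\bigl(|Q|D-\beta(e(Q)-r|Q|)\bigr).
\]
Thus every event $\mathcal E$ determined by $Q$ satisfies
\begin{equation}\label{eq:tilt}
\Pr(\mathcal E,\ e(Q)\le r|Q|+y)\le\e^{-|Q|D+\beta y}\,\Pr_r(\mathcal E).
\end{equation}
When $m=0$ we read $\beta=\infty$, $1/\beta=0$ and $\beta\cdot0=0$.

For $1\le\ell<k$, set
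\[
j=\min\{\ell,k-\ell\},\qquad N_\ell=N-\binom\ell2,\qquad h_j=j\ln\frac{\e k}j,\qquad z_j=\frac{jL}{10}+\frac{5h_j}\theta .
\]
A solution $S$ is {\em $\ell$-flat} if $e(S)-e(I)\le rN_\ell+z_j/\beta$ for every $\ell$-set $I\subset S$. The three lemmas of this section are proved in the appendix.

\begin{lemma}\label{lem:flat}
Suppose that $0\le m<pN$, $kD\le3L$ and $1\le\ell<k$. Then, for any $k$-set $S$,
\begin{enumerate}
\item $\Pr_r(S\text{ is a solution but is not $\ell$-flat})\le\exp(-\theta jL/20-4h_j)$; and
\item $\binom k\ell\binom{n-k}{k-\ell}\Pr\bigl(\Bin(N_\ell,p)\le rN_\ell+z_j/\beta\bigr)\le\exp(|\Gamma|-2jL/5+C_1h_j)$.
\end{enumerate}
\end{lemma}

Two copies $G,G'$ of $G_{n,p}$ are {\em $\rho$-correlated} if $G'$ arises from $G$ by resampling each pair independently with probability $1-\rho$. We use the Fourier expansion $f=\sum_F\hat f(F)\chi_F$, where $F$ ranges over sets of pairs and $\chi_F=\prod_{e\in F}(x_e-p)/\sqrt{pq}$; see~\cite{OD14}. With $\partial_ef(G)=f(G+e)-f(G-e)$, orthonormality gives
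\begin{gather}
\Stab_\rho(f):=\Exp f(G)f(G')=\sum_F\rho^{|F|}\hat f(F)^2,\qquad pq\Stab_\rho(\partial_ef)=\sum_{F\ni e}\rho^{|F|-1}\hat f(F)^2,\label{eq:stab}\\
\Cov(f,g)=pq\int_0^1\sum_e\Exp\bigl(\partial_ef(G)\,\partial_eg(G')\bigr)\,d\rho .\label{eq:cov}
\end{gather}

\begin{lemma}\label{lem:conc}
For $y\ge0$, we have $\Pr(|M-\Exp M|\ge y)\le2\exp(-\min\{y^2/(4pN),y/2\})$.
\end{lemma}

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item Suppose that some steps of a finite stationary reversible Markov chain are called slow, in such a way that the law of a step and its label is invariant under reversal. If a step is slow with probability $\pi$ and $J$ is even, then $J$ consecutive steps are all slow with probability at least $\pi^J$.
\item Let $\nu$ be a probability measure on the $s$-subsets of a finite set. Suppose that two independent samples from $\nu$ share more than $s_0$ elements with probability at most $\pi$. Keep each element independently with probability $u$. Then some set in the support of $\nu$ is kept whole with probability at least $1/(u^{-s_0}+\pi u^{-s})$.
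\end{enumerate}
\end{lemma}

\section{Second moment calculations for the location}\label{sec:second}

From now on $m$ is a non-negative integer. Let $\mu=\binom nk\Pr(\Bin(N,p)=m)$.

\begin{lemma}\label{lem:second}
Suppose that $k\to\infty$, $k=o(n)$ and $\Gamma(k,m)\ge0$.
\begin{enumerate}
\item If $k\le n^{2\gamma}$, $m<pN$ and $\mu\to\infty$, then $M\le m$ a.a.s.
\item If $k\ge n^{\gamma/2}$, then $\Pr(M\le m)\ge\exp(-k\eta^8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\ge pN$, a given $k$-set is a solution with probability at least $1/2$. So let $m<pN$. Since $\Gamma\ge0$, we have $kD\le3L$.

Let $X$ count the $k$-sets that span exactly $m$ edges and are $\ell$-flat for every $\ell$. As $m$ is the mode of $\Bin(N,r)$, we have $\Pr_r(e(S)=m)\ge k^{-2}$, and so $\mu\ge\e^\Gamma/k^2$. The law of the graph on $S$ given $e(S)=m$ is the same under $\Pr$ and $\Pr_r$. Since $h_j\ge\ln k$, Lemma~\ref{lem:flat}(i) gives $\Exp X=(1-o(1))\mu$.

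Condition on the graph induced by a set $S$ counted by $X$, and let $|S'\cap S|=\ell$ with $1\le\ell<k$. If $e(S')=m$, then exactly $e(S)-e(S\cap S')\le rN_\ell+z_j/\beta$ of the $N_\ell$ unexposed pairs of $S'$ are edges. By Lemma~\ref{lem:flat}(ii),
\[
\frac{\Exp X^2}{\Exp X}\le1+\mu+\e^\Gamma\Xi,\qquad\text{where }\Xi=\sum_{\ell=1}^{k-1}\exp(-2jL/5+C_1h_j).
\]
Hence $\Pr(X>0)\ge(1-o(1))/(1+1/\mu+k^2\Xi)$. In (i), each term of $\Xi$ is at most $n^{-1/3}$, so $k^2\Xi\to0$. In (ii), maximising over real $j>0$ bounds each term by $\exp(C_1k\delta^{2/(5C_1)})=\exp(o(k\eta^8))$, while $1/\mu\le k^2$.
\end{proof}

\begin{lemma}\label{lem:rough}
If $n^{\gamma/2}\le k=o(n)$ and $\Gamma(k,m)\ge k\eta^3$, then $M_k\le m$ a.a.s.
\end{lemma}

\begin{proof}
First let $pk\le L^2$, and put $y=\lceil kL\eta^{7/2}\rceil=o(k)$. By~\eqref{eq:deriv}, $\Gamma(k+y,m)\ge k\eta^3-O(pky)\ge0$. So $\Pr(M_{k+y}\le m)\ge\exp(-2k\eta^8)$. By Lemma~\ref{lem:conc}, $M_{k+y}$ is within $y/2$ of its mean except with probability $\exp(-\Omega(k\eta^7))$. The mean is therefore at most $m+y/2$, and $M_{k+y}\le m+y$ a.a.s. Deleting a vertex of maximum degree $y$ times gives $M_k\le m$.

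Now let $pk>L^2$, and put $y=\lceil(pNk\eta^7)^{1/2}\rceil$. By~\eqref{eq:quad}, $pN-(m-y)\le3\sqrt{pNkL}=o(pN)$. So the derivative of $\Gamma(k,\cdot)$ on $[m-y,m]$ is $O(\sqrt{kL/(pN)})$, and $\Gamma(k,m-y)\ge0$. The same two lemmas give $\Exp M_k\le m-y/2$, and then $M_k\le m$ a.a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write $\Gamma_k=\Gamma(k,tk/2)$. If $c>0$ is a small constant and $k=\lceil c\kappa\rceil$, then $t/(k-1)\ge p$ or $k\ln b\le L$, so $\Gamma_k\ge kL/2$. With the bound following~\eqref{eq:order}, this gives $k_0=\Theta(\kappa)$.

Set $k=k_0$ and $m=m_k$. By maximality $\Gamma_{k+1}\le\ln(2pk^2\ln n)$, whence
\begin{equation}\label{eq:slope}
k\Lambda(t/k)\ge(2-o(1))L .
\end{equation}
Since $\Lambda$ is non-increasing,
\[
\Gamma_{k+2}\le\Gamma_{k+1}+L-k\Lambda(t/k)\le\ln(2pk^2\ln n)-(1-o(1))L\to-\infty
\]
in both cases. Thus $\at\le k+1$ a.a.s.

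By~\eqref{eq:quad} and~\eqref{eq:slope}, $pk-t\to\infty$, so $m+1\le pN$. Stirling's formula gives
\[
\mu\ge\frac{(m+1)q}{pN}\binom nk\Pr(\Bin(N,p)=m+1)=\Omega\Bigl(\frac{\e^{\Gamma_k}}{pN}\Bigr)\to\infty .
\]
As $\Gamma(k,m)\ge\ln\mu$, case (b) follows from Lemma~\ref{lem:second}(i).

In case (a), $pk=\Theta(\ln n)$ and $k\le n^{1/2-\eps+o(1)}$. Also $k\ln b\sim2L$, by~\eqref{eq:slope} and $\Gamma_k\ge0$. Fix a small $\zeta>0$. Let $X$ count the solutions $S$ such that every vertex of $S$ has at most $\zeta pk$ neighbours in $S$, and every other vertex has at least $2\zeta pk$. Let $E\ge\mu$ be the expected number of solutions.

Given that $S$ is a solution, the first requirement fails with probability at most $k(\e t/(\zeta pk))^{\zeta pk}=o(1)$. The second fails with probability at most $n\e^{-k\Lambda(2\zeta p)}\le n\delta^{2-\eps}=o(1)$, if $\zeta$ is small enough. So $\Exp X\sim E\to\infty$.

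Fix $\zeta'>0$ small in terms of $\zeta$. Suppose that $S$ and $S'$ are both counted and $1\le i=|S'\setminus S|\le\zeta'k$. Then each vertex of $S'\setminus S$ has at least $\zeta pk$ neighbours in $S\setminus S'$. This is independent of $e(S)$ and has probability at most $(\e\zeta'/\zeta)^{\zeta pki}\le n^{-3i}$. Such pairs contribute at most $E\sum_{i\ge1}n^{2i-3i}=o(E)$ to $\Exp X^2$.

If $|S\cap S'|=\ell$, then conditioning on the graph on $S$ multiplies $\Pr(e(S')\le m)$ by at most $b^{\binom\ell2}$, the extreme case being $e(S\cap S')=0$. So the remaining pairs of distinct sets contribute at most
\[
E^2\Bigl(1+\sum_{1\le\ell\le(1-\zeta')k}\bigl(\e k\delta\, b^{\ell/2}/\ell\bigr)^\ell\Bigr).
\]
The base of the power is at most $n^{-\eps+o(1)}$ for $\ell\le\eps k$, and at most $\delta^{\zeta'-o(1)}$ otherwise. Hence $\Exp X^2\sim(\Exp X)^2$ and $X>0$ a.a.s.
\end{proof}

\section{Expectation calculations for the overlap}\label{sec:overlap}

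Call $(k,m)$ {\em critical} if $n^{\gamma/2}\le k=o(n)$ and $|\Gamma(k,m)|\le k\eta^2$. In this section and the next, $(k,m)$ is critical. In particular $r<p$ and $kD\sim2L$. We first exclude intermediate overlaps.

\begin{lemma}\label{lem:gap}
Let $G,G'$ be copies of $G_{n,p}$, coupled so that the vectors $(x_e,x'_e)$ are independent over $e$. Suppose that $j=\min\{\ell,k-\ell\}\ge\eta k$. With probability at least $1-\e^{-c_1jL}$, all solutions of $G$ and $G'$ are $\ell$-flat, and no solution of $G$ meets a solution of $G'$ in exactly $\ell$ vertices.
\end{lemma}

\begin{proof}
By~\eqref{eq:tilt} and Lemma~\ref{lem:flat}(i), each graph has in expectation at most $\e^{\Gamma-\theta jL/20}$ solutions that are not $\ell$-flat. If $S'$ is an $\ell$-flat solution of $G'$ and $|S\cap S'|=\ell$, then at most $rN_\ell+z_j/\beta$ of the pairs of $S'$ not inside $S$ are edges of $G'$. This is independent of whether $S$ is a solution of $G$. By Lemma~\ref{lem:flat}(ii), the expected number of such pairs of solutions is at most $\exp(2|\Gamma|-2jL/5+C_1h_j)$. Finally $|\Gamma|=o(j)$ and $C_1h_j\le C_1j(aL+1)\le jL/10$.
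\end{proof}

A {\em rule} assigns to each graph, possibly at random, one of its solutions, or the empty set if there is none. Different applications of a rule use independent randomness.

\begin{lemma}\label{lem:chaos}
For each $A>0$ there is $K=K(A,\eps)\ge1$ with the following property. Let $G,G'$ be $\rho$-correlated with $0\le\rho\le1-K/k$, and let $T,T'$ be the sets assigned to them by a rule. Then $\Pr(|T\cap T'|\ge\eta k)\le\delta^A$.
\end{lemma}

\begin{proof}
Let $J$ be the least even integer with $J\ge(k/K)\ln(4/\eps)$, so that $\rho^J\le\eps/4$. Repeated resampling gives a stationary reversible chain $(G_0,T_0),\dots,(G_J,T_J)$. Call step $i$ slow if $|T_{i-1}\cap T_i|\ge0.9k$.

If all steps are slow, then either $0.8k\le|T_0\cap T_i|<0.9k$ for some $i$, or $|T_0\cap T_J|\ge0.9k$. By Lemma~\ref{lem:gap}, the former has probability at most $Jk\e^{-c_1kL/10}$.

For the latter, there are at most $\e^{(1.1+o(1))kL}$ pairs of $k$-sets $S,S'$ with $|S\cap S'|\ge0.9k$. Let $Q,Q'$ be their sets of pairs. We have $W_Q\ge\e^{ND}$ whenever $S$ is a solution. So $S$ and $S'$ are solutions of $G_0$ and $G_J$, respectively, with probability at most
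\[
\e^{-2ND}\,\Exp\bigl(W_Q(G_0)W_{Q'}(G_J)\bigr)\le\e^{-2ND}\Bigl(1+\rho^J\frac{(p-r)^2}{pq}\Bigr)^N\le\e^{-3ND/2},
\]
by~\eqref{eq:quad}. As $ND\sim kL$, the total is at most $\e^{-0.3kL}$.

By Lemma~\ref{lem:two}(i), one step is slow with probability at most $\exp(-c_1kL/(11J))$. This is at most $\delta^{A+1}$ for large $K$. Overlaps between $\eta k$ and $0.9k$ have probability at most $k\e^{-c_1\eta kL}=o(\delta^A)$, by Lemma~\ref{lem:gap}.
\end{proof}

When $pk$ is large we must go below $\eta k$. The switching in the next proof is a discrete relative of Nazarov's bound on the Gaussian surface area of polytopes~\cite{Naz03}.

\begin{lemma}\label{lem:switch}
Suppose that $\Pr(M>m)$ is bounded away from $0$. Let $C_0$ be a sufficiently large constant, and put
\[
\xi=\eta^{1/10},\qquad\ell_0=\max\{C_0k\delta,\ \xi k\sqrt p,\ \xi/p\}.
\]
Let $G,G'$ be $\rho$-correlated, where $0\le\rho\le1$. The probability that a solution of $G$ and a solution of $G'$ share between $\ell_0$ and $\eta k$ vertices is at most $\delta^{\omega(1)}$.
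\end{lemma}

\begin{proof}
We may assume that $\ell_0\le\eta k$. Then $pk\ge\xi^{-9}$, and~\eqref{eq:quad} gives $(p-r)k=O(\sqrt{pkL})$ and $\beta=O(\sqrt{L/(pk)})$. For $\ell_0\le\ell\le\eta k$, put
\[
\lambda=\xi^{-2}\sqrt{p\ell},\qquad s=\lceil\lambda/\xi\rceil,\qquad\Delta=pk/s,\qquad d=p(k-\ell)-\Delta .
\]
From $\xi\le p\ell\le\xi^{10}pk$ we get $\lambda\ge\xi^{-3/2}$, $\beta\lambda=o(1)$, $s+(p-r)k=o(\Delta)$ and $\Delta=o(pk)$.

\subsubsection*{Good graphs}
Call a graph {\em good} if the following hold for each such $\ell$ and each $\ell$-set $I$.
\begin{itemize}
\item[(G1)] $|e(I)-p\binom\ell2|\le\lambda\ell/2$.
\item[(G2)] $M\ge m-\lambda\ell$.
\item[(G3)] If $S\supset I$ is a $k$-set with $e(S)\le m+\lambda\ell$, then all but at most $\ell/L$ vertices of $I$ have at least $d$ neighbours in $S\setminus I$.
\end{itemize}
By Bernstein's inequality, (G1) fails for a given $I$ with probability at most $\e^{-\ell/\xi}$, and $\binom n\ell\le\e^{\ell(2L+1)}$. Next, $\ell^3\ge\xi^3k^2$, so $\lambda\ell\ge\xi^{-1/2}k\sqrt p$ for every $\ell$. Lemma~\ref{lem:conc} and the hypothesis give $\Exp M\ge m-O(k\sqrt p)$. Hence (G2) fails with probability at most $\exp(-\Omega(\xi^{-1/2}))$.

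For (G3), fix $S$ and $I$. Under $\Pr_r$ the degrees into $S\setminus I$ of the vertices of $I$ are independent. Each is below $d$ with probability at most $\exp(-\Delta^2/(8pk))\le\exp(-\xi^6k/(32\ell))$. By~\eqref{eq:tilt}, (G3) fails for a given $\ell$ with probability at most
\[
\exp\Bigl(\Gamma+\ell\ln\frac{2\e k}\ell+\beta\lambda\ell-\frac{\xi^6k}{32L}\Bigr)\le\e^{-\eta k}.
\]
So $G_{n,p}$ is good with probability $1-\delta^{\omega(1)}$.

\subsubsection*{Switching}
Let $M_I$ be the least number of edges in a $k$-set containing $I$. Let $\mathcal A_I$ be the set of good graphs with $M_I\le m+\lambda\ell$. We claim that
\begin{equation}\label{eq:AI}
\Pr(\mathcal A_I)\le(C\delta)^\ell
\end{equation}
for a constant $C=C(\eps)$.

For $G\in\mathcal A_I$, fix a set $S$ attaining $M_I$. Let $I'$ consist of the vertices of $I$ with at least $d$ neighbours in $S\setminus I$. At each vertex of $I'$, delete any $s$ edges to $S\setminus I$, and call the result $\tilde G$. Then $M_I(\tilde G)=M_I(G)-s|I'|$. By (G2), a $k$-set that misses at least $\ell/L$ vertices of $I'$ spans at least
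\[
m-\lambda\ell-s|I'|+s\ell/L>M_I(\tilde G)
\]
edges of $\tilde G$. So every set attaining $M(\tilde G)$ contains at least $\ell-2\ell/L$ vertices of $I$. In $G_{n,p}$, a uniformly chosen set attaining $M$ is uniformly distributed. The graphs $\tilde G$ therefore have total probability at most $2^\ell\delta^{\ell-2\ell/L}=(2\e^2\delta)^\ell$.

Fix one of the at most $2^\ell$ choices of $I'$. Each $G$ yields at least $((d-s)^s/s!)^{|I'|}$ graphs $\tilde G$. Conversely, the deleted edges lie inside {\em every} set attaining $M_I(\tilde G)$, since $M_I$ fell by their number. Given $\tilde G$, apply this to the set $S$ belonging to any one of its preimages. In $\tilde G$, each vertex of $I'$ has at most $k-\ell-d+s$ non-neighbours in $S\setminus I$. So $\tilde G$ has at most $((k-\ell-d+s)^s/s!)^{|I'|}$ preimages. Finally, $G$ is $(p/q)^{s|I'|}$ times as likely as $\tilde G$, and
\[
\Bigl(\frac{p(k-\ell-d+s)}{q(d-s)}\Bigr)^s=\Bigl(1+O\Bigl(\frac\Delta{pk}\Bigr)\Bigr)^s=O(1).
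\]
Double counting proves~\eqref{eq:AI}.

\subsubsection*{Decoupling}
Let $\mathcal B$ be the event that there are $k$-sets $S,S'$, whose intersection $I$ has size $\ell\in[\ell_0,\eta k]$, such that
\[
e_G(S)-e_G(I)\quad\text{and}\quad e_{G'}(S')-e_{G'}(I)\quad\text{are at most}\quad m-p\tbinom\ell2+\lambda\ell/2 .
\]
By (G1) it suffices to bound $\Pr(\mathcal B)$. The two conditions involve disjoint sets of pairs, so we can argue as van den Berg and Kesten~\cite{BK85} do. Given all coordinates other than $(x_e,x'_e)$, the event $\mathcal B$ is trivial, or is $\{x_e=0\}$, or $\{x'_e=0\}$, or the union of these two. Making $x_e$ and $x'_e$ independent cannot decrease its probability. We may thus assume that $G$ and $G'$ are independent. If both are good and $\mathcal B$ holds, then both lie in $\mathcal A_I$ for some $I$. Hence, for $C_0\ge2\e C^2$,
\[
\Pr(\mathcal B)\le\delta^{\omega(1)}+\sum_{\ell\ge\ell_0}\binom n\ell(C\delta)^{2\ell}\le\delta^{\omega(1)}+\sum_{\ell\ge\ell_0}2^{-\ell}.
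\]
Since $\ell_0\ge\xi k^{2/3}\gg L$, the lemma follows.
\end{proof}

\section{A Fourier calculation for small overlaps}\label{sec:fourier}

We now use a specific rule. Order all $k$-sets uniformly at random. Let $T(G)$ be the first set attaining $M$ if $M\le m$, and let $T(G)=\emptyset$ otherwise. For a fixed order, $T(G+e)=T(G-e)$ unless $e\subset T(G-e)$. Let $g_e(G)$ be the probability over the order that $e\subset T(G)$.

Fix a constant $K\ge1$, let $\rho=1-K/k$ and write $\Stab=\Stab_\rho$. With $T,T'$ as in Lemma~\ref{lem:chaos}, put
\[
\cS=\sum_e\Stab(g_e)=\Exp\binom{|T\cap T'|}2 .
\]
Let $f$ be either $\min\{M,m+1\}$ or the indicator of $M>m$. Then $\partial_ef\in\{0,1\}$ and $\partial_ef(G)\le g_e(G-e)$. A pair is absent from both $G$ and $G'$ with probability at least $q^2$. So replacing a non-negative function $\phi(G)$ by $\phi(G-e)$ multiplies its stability by at most $q^{-2}$. In particular,
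\begin{equation}\label{eq:first}
\sum_e\Stab(\partial_ef)\le\cS/q^2 .
\end{equation}

\begin{lemma}\label{lem:fourier}
Suppose that $\Pr(|T\cap T'|>\ell_0)\le n^{-20}$ for some $\ell_0\ge1$ with $p\ell_0\to0$. Then
\[
\cS=O(k^2\delta^2)\qquad\text{and}\qquad\sum_{F\text{ not a matching}}\rho^{|F|}\hat f(F)^2=O(p^2\ell_0k^2\delta^2).
\]
\end{lemma}

\begin{proof}
For a vertex $v$ and vertices $u,w\ne v$, possibly equal, let $\Phi_{v,w,u}(G)$ be the probability over the order that
\[
v,w\in T(G-vw)\qquad\text{and}\qquad u\in T(G-vw)\cup T(G+vw).
\]
Put $\cT=\sum_{v,w,u}\Stab(\Phi_{v,w,u})$. Each joint state of $vw$ in $(G,G')$ has probability at least $n^{-3}$. So, except with probability $4n^{-17}$, all four sets $T(G\pm vw)\cap T(G'\pm vw)$ have size at most $\ell_0$. Summing first over $u$, we obtain
\begin{equation}\label{eq:T}
\cT\le8\ell_0\cS/q^2+n^{-10}.
\end{equation}

Say that $F$ {\em touches} $e$ if some pair in $F$ intersects $e$. Since $|\partial_{vw}g_{vu}|\le\Phi_{v,w,u}$, \eqref{eq:stab} gives
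\[
\sum_e\ \sum_{F\text{ touching }e}\rho^{|F|}\hat g_e(F)^2\le p\sum_{v,w,u}\Stab(\partial_{vw}g_{vu})\le p\cT .
\]
Let $\sigma=\sum_eg_e$, so that $0\le\sigma\le N$. If $|F|\le n/8$, then $F$ leaves at least $n^2/4$ pairs untouched and touches fewer than that. By symmetry, $\hat g_e(F)$ takes the same value for all untouched $e$. As $\sum_e\hat g_e(F)=\hat\sigma(F)$, the Cauchy--Schwarz inequality yields
\[
\sum_{e\text{ untouched}}\hat g_e(F)^2\le\frac{8\hat\sigma(F)^2}{n^2}+2\sum_{e\text{ touched}}\hat g_e(F)^2 .
\]
The sets with $|F|>n/8$ contribute at most $\rho^{n/8}N\le k^2\delta^2$ to $\cS$. Altogether $\cS\le3k^2\delta^2+3p\cT$. With~\eqref{eq:T} and $p\ell_0\to0$, this gives $\cS=O(k^2\delta^2)$ and $\cT=O(\ell_0k^2\delta^2)$.

Now let $u\ne w$ and $H=G-vu-vw$, and suppose that $\partial_{vu}\partial_{vw}f(G)\ne0$. Whatever the order, $T(H)$ contains one of the two pairs, say $vw$. One of $\partial_{vu}f(H)$ and $\partial_{vu}f(H+vw)$ is non-zero, so $u\in T(H)\cup T(H+vw)$. Thus
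\[
|\partial_{vu}\partial_{vw}f(G)|\le\Phi_{v,w,u}(G-vu)+\Phi_{v,u,w}(G-vw).
\]
Any $F$ that is not a matching contains two such pairs $vu,vw$. So the sum in the lemma is at most $p^2\sum_{v,\,u\ne w}\Stab(\partial_{vu}\partial_{vw}f)=O(p^2\cT)$.
\end{proof}

\section{Deleting a vertex when $t$ is small}\label{sec:delete}

If $t=o(pk)$, then~\eqref{eq:mono} understates what is gained by passing from $k$ to $k-1$. The next lemma provides the right amount. Its proof shows that one $t$-sparse $k$-set is usually accompanied by many almost disjoint $t$-sparse $(k-1)$-sets.

\begin{lemma}\label{lem:delete}
Let $(k,m_k)$ be critical and $t=o(pk)$, and suppose that $t\ge\eps$ or $m_k=m_{k-1}$. If $\Pr(\at(G_{n,p})\ge k)\ge c$ for a constant $c>0$, then $\Pr(\at(G_{n,p^+})\ge k-1)\ge c-o(1)$ for some $p^+$ with $p^+-p=\Theta(L/N)$.
\end{lemma}

\begin{proof}
Let $m=m_k$. Since $r=o(p)$, we have $\beta\to\infty$ and $k\ln b\sim kD\sim2L$. So $p\to0$ and $pk\sim2L$. Fix $\zeta>0$ so small that $\Pr(\Bin(k',p)\le2\zeta L)\le\delta^{1.9}$ for all $k'\ge0.99k$. Put $j=\lceil\eta k\rceil$.

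Let $\mathcal G$ be the set of graphs that have a solution and satisfy two further conditions: all solutions are $(k-j)$-flat; and for each set $B$ with $|B|\le2j$, at most $2j$ vertices outside $B$ have $\zeta L$ or more neighbours in $B$. The first holds a.a.s.\ by Lemma~\ref{lem:gap}. The second fails with probability at most $\e^{O(jL)}(2\e jp/(\zeta L))^{2j\zeta L}=o(1)$. So $\Pr(\mathcal G)\ge c-o(1)$.

For each $G\in\mathcal G$ fix a solution $T=T(G)$. We claim that there is a set $U(G)\subset T$ of $\lceil k/L\rceil$ vertices $v$, each with at most $\zeta L$ neighbours in $T$ and with $T-v$ being $t$-sparse. By flatness, the $j$ vertices of largest degree in $G[T]$ have degree sum $o(jL)=o(k)$, so the others have degree $o(L)$. If $e(T)\le t(k-1)/2$, any of these others will do. If not, then $m_k>m_{k-1}$, so $t\ge\eps$, and any of them with degree at least $t/2$ will do. Those vertices have degree sum at least $t(k-1)-tk/2-o(k)\ge\eps k/3$, so there are enough of them.

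\subsubsection*{A Markov chain}
Let $G_0$ be $G_{n,p}$ conditioned on $\mathcal G$. Given $G_{i-1}$, choose $v_i\in U(G_{i-1})$ uniformly and put $Y_i=(v_i,G_{i-1}-v_i)$. Then draw $G_i$ from the conditional law of $G_0$ given that $Y_1$ takes this value. The sequence $G_0,Y_1,G_1,\dots$ is stationary and reversible. Write $T_i=T(G_i)$, and let $J$ be the largest even integer with $J\le c_1j/5$.

Call a value $(v,H)$ {\em typical} if $\Pr(Y_1=(v,H))\ge\delta^{0.1}\Pr(G_{n,p}-v=H)/n$. Then $Y_1$ is typical with probability at least $1-\delta^{0.1}$. Given the past and a typical $Y_i$, the neighbourhood of $v_i$ in $G_i$ has density at most
\begin{equation}\label{eq:density}
\frac{n\delta^{-0.1}}{\Pr(\mathcal G)\lceil k/L\rceil}\le\delta^{-1.2}
\end{equation}
with respect to its law in $G_{n,p}$.

For fixed vertices $v_1,\dots,v_i$, Lemma~\ref{lem:gap} applies to $G_{n,p}$ and the graph obtained by resampling their neighbourhoods freely. There are $n^i$ such sequences, and each step of our chain picks a given vertex with probability at most $L/k$. Thus, for $i\le J$,
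\begin{equation}\label{eq:nogap}
\Pr\bigl(Y_1,\dots,Y_i\text{ typical},\ j\le|T_0\cap T_i|\le k-j\bigr)\le\delta^{-2.3J}k\e^{-c_1jL}\le\delta^{2J}.
\end{equation}

\subsubsection*{Bounding the probability of a slow step}
Call step $i$ slow if $Y_i$ is typical and $|T_{i-1}\cap T_i|\ge0.9k$. Call it {\em exceptional} if $|T_J\setminus T_i|\le2j$ and, in $G_i$, the vertex $v_i$ has at least $\zeta L$ neighbours in $T_J\setminus T_i$. Given $G_i,Y_{i+1},\dots,G_J$, the vertex $v_i$ is uniform on $U(G_i)$, by reversibility. So step $i$ is exceptional with conditional probability at most $2jL/k\le3\eta L$. Revealing the chain backwards, we see that at least $J/2$ steps are exceptional with probability at most $2^J(3\eta L)^{J/2}$.

For a $(k-j)$-set $R\subset T_0$, call step $i$ {\em $R$-light} if $Y_i$ is typical and, in $G_i$, the vertex $v_i$ has at most $2\zeta L$ neighbours in $R$. By~\eqref{eq:density}, this has probability at most $\delta^{0.7}$ given the past. Also $\binom kj\le\e^{j(aL+1)}\le\delta^{-0.1J}$, since $a\le c_1/200$. So the probability that, for some $R$, at least $J/2$ steps are $R$-light is at most $2^J\delta^{J/4}$.

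Suppose that all $J$ steps are slow and that none of the events in~\eqref{eq:nogap} occurs. By induction, $|T_0\cap T_i|>k-j$ for all $i$. Choose $R\subset T_0\cap T_J$. As $v_i\in U(G_i)$, every step is exceptional or $R$-light. Hence
\[
\Pr(\text{all $J$ steps are slow})\le J\delta^{2J}+2^J(3\eta L)^{J/2}+2^J\delta^{J/4}\le\eta^{J/3}.
\]
By Lemma~\ref{lem:two}(i), one step is slow with probability at most $\eta^{1/3}$. With~\eqref{eq:nogap}, this gives $\Pr(|T_0\cap T_1|\ge\eta k)\le2\eta^{1/3}$.

\subsubsection*{Adding edges}
Given $Y_1$, the sets $T_0-v_1$ and $T_1-v_1$ are independent and identically distributed $t$-sparse $(k-1)$-sets of $G_0-v_1$. By Markov's inequality, a.a.s.\ $Y_1$ is such that they share $\eta k$ or more vertices with conditional probability at most $\eta^{1/4}$.

Define $u$ by $u^N=\eta^{1/5}$, and add each pair to $G_0$ independently with probability $1-u$. Apply Lemma~\ref{lem:two}(ii) to the sets of pairs inside these $(k-1)$-sets, with $s_0=\eta^2N$. It shows that a.a.s.\ one of them receives no new edge. The lemma follows with $p^+=1-qu$.
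\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $np^{3/2}\ge1$ then $\ln(np)\ge\frac13\ln n$. So the condition $t+\ln n=o(np^{3/2})$ is equivalent to $\kappa=o(n\sqrt p)$.

\begin{proof}[Proof of part (i)]
If the two-value assertion fails, then along a subsequence there are $k=k(n)$ and a constant $c>0$ with
\begin{equation}\label{eq:fail}
\Pr(\at\ge k+1)\ge c,\qquad\Pr(\at\le k-1)\ge c,\qquad\text{and}\quad t\ge\eps\ \text{ or }\ m_{k+1}=m_k .
\end{equation}
The same holds if the three-value assertion fails. Indeed, the two probability bounds then hold for two consecutive choices of $k$, and if $t<\eps$ then one of these has $m_{k+1}=m_k$.

By~\eqref{eq:order}, $k=\Theta(\kappa)$, so $pk\to\infty$ and $\delta=o(\sqrt p)$. By Theorem~\ref{thm:explicit}(b), $k\ge n^{\gamma/2}$. The first moment bound and Lemma~\ref{lem:rough} show that $|\Gamma(k,m_k)|$ and $|\Gamma(k+1,m_{k+1})|$ are $O(k\eta^3)$. So both pairs are critical. Put $m=m_k$, take $K$ from Lemma~\ref{lem:chaos} with $A=81$, and use the notation of Section~\ref{sec:fourier}.

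\subsubsection*{The case $t=\Omega(pk)$}
Let $\ell_0$ be as in Lemma~\ref{lem:switch}. By that lemma and Lemma~\ref{lem:chaos}, $\Pr(|T\cap T'|>\ell_0)\le\delta^{80}$. If $\ell_0\ne\xi/p$, then $\cS\le\ell_0^2+k^2\delta^{80}=o(pk^2)$. If $\ell_0=\xi/p$, then $k\le p^{-3/2}\le\delta^{-3}$, so $\delta^{80}\le n^{-20}$. Lemma~\ref{lem:fourier} then gives $\cS=O(k^2\delta^2)=o(pk^2)$ again.

Let $f=\min\{M,m+1\}$. Split the integral in~\eqref{eq:cov} at $\rho$. As stability increases with the correlation, \eqref{eq:first} gives
\[
\Var f\le p\cS/q+(1-\rho)pN=o(p^2k^2)=o(t^2).
\]
But by~\eqref{eq:mono} and~\eqref{eq:fail}, each of the events $f\le t(k-1)/2$ and $f>tk/2$ has probability at least $c$. So $\Var f\ge c^2t^2/4$, a contradiction.

\subsubsection*{The case $t=o(pk)$}
Here $pk\sim2L$. Let $f$ be the indicator of $M>m$, and let $\varphi(x)=\Exp f(G_{n,x})$. Apply Lemma~\ref{lem:delete} to $k+1$. It gives $c\le\varphi\le1-c/2$ on an interval $[p,p^+]$ of length $\Theta(L/N)$. At some point of this interval, $\varphi'=O(N/L)$. Replace $p$ by that point. This changes $p$ by a factor $1+o(1)$, and by~\eqref{eq:deriv} it changes $\Gamma$ by $O(L)$. So $(k,m)$ is still critical. Since $\varphi'(p)=\sum_e\Exp\,\partial_ef$, the total number $Z$ of edges satisfies
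\begin{equation}\label{eq:influence}
\Cov(f,Z)=\sum_F|F|\hat f(F)^2=pq\,\varphi'(p)=O(k).
\end{equation}

We have $k=O(L/p)\le\delta^{-3}$, so Lemma~\ref{lem:chaos} lets us apply Lemma~\ref{lem:fourier} with $\ell_0=\eta k$. Using~\eqref{eq:first} and $pk^2\delta^2=o(L^2)$, we find that
\[
\sum_F|F|\rho^{|F|}\hat f(F)^2=O(L^2),\qquad\sum_{F\text{ not a matching}}\rho^{|F|}\hat f(F)^2=O(\eta L^3).
\]
Consider the contributions to $\sum_F\hat f(F)^2$. By~\eqref{eq:influence}, the sets with $|F|>k\sqrt L$ contribute $o(1)$. Those with $k^{1/3}<|F|\le k\sqrt L$ contribute at most $\e^{O(\sqrt L)}k^{-1/3}=o(1)$. The smaller sets that are not matchings contribute $O(\eta L^3)=o(1)$.

By symmetry, $\hat f$ takes a common value $f_i$ on the matchings of size $i$. For $i\le k^{1/3}$, all but a fraction $O(i^2/n)=o(1)$ of the sets of $i$ pairs are matchings. It follows that
\[
\Exp(f-\tilde f)^2=o(1),\qquad\text{where }\tilde f=\sum_{i\le k^{1/3}}f_i\sum_{|F|=i}\chi_F .
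\]
Now $\tilde f$ is symmetric in all the $x_e$, so it is a function of $Z$. Hence $\Psi(Z)=\Exp(f\mid Z)$ has variance $\Var f-o(1)=\Omega(1)$.

The function $\Psi$ is non-decreasing and takes values in $[0,1]$. Let $Z'$ be an independent copy of $Z$. For some constant $c'>0$, we have $|\Psi(Z)-\Psi(Z')|\ge c'$ with probability at least $c'$. By the central limit theorem, $|Z-Z'|=\Omega(n\sqrt p)$ with probability at least $1-c'/2$. Therefore
\[
\Cov(f,Z)=\tfrac12\Exp\bigl(|\Psi(Z)-\Psi(Z')|\,|Z-Z'|\bigr)=\Omega(n\sqrt p).
\]
This contradicts~\eqref{eq:influence}, since $k=o(n\sqrt p)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Suppose that $\at$ is concentrated on a bounded number of consecutive values. Along a subsequence, $\kappa=\Omega(n\sqrt p)$, and there are $k=\Theta(\kappa)$ and a constant $c>0$ with $\Pr(\at=k)\ge c$ and $\Pr(\at>k)\to0$.

For a constant $K$, put $p_1=(1-K/k)p$. The density of $G_{n,p_1}$ with respect to $G_{n,p}$ has second moment $(1+(p-p_1)^2/(pq))^{\binom n2}=O(1)$. By the Cauchy--Schwarz inequality,
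\begin{equation}\label{eq:contig}
\Pr(\at(G_{n,p_1})>k)\to0 .
\end{equation}
We contradict this for a suitable $K$.

First let $t=\Omega(pk)$, so that $t\to\infty$. The first moment bound and~\eqref{eq:quad} give $k\le(1-\eps/2)n$. Except with probability $\binom nk\e^{-pkn/3}=o(1)$, every $k$-set sends at most $2pkn$ edges to its complement. Some vertex outside it then has at most $4pk/\eps\le Ct$ neighbours in it, for a constant $C$. So, with probability at least $c/2$, some $(k+1)$-set of $G_{n,p}$ spans at most $t(k+1)/2+Ct$ edges. Take $K=4C$ and delete each edge independently with probability $K/k$. If the set was not yet $t$-sparse, the number of edges it loses is binomial with mean at least $2Ct$. So a.a.s.\ it becomes $t$-sparse, contrary to~\eqref{eq:contig}.

Now let $t=o(pk)$. Then $pk=\Theta(\ln(np))=\Theta(L)$, $k=o(n)$ and $k=\Omega(\sqrt n)$. By~\eqref{eq:deriv} and Lemma~\ref{lem:rough},
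\[
\ln c\le\Gamma(k,m_k)\le\Gamma(k+1,m_{k+1})+k\ln b\le2k\eta^3 .
\]
So $(k,m_k)$ is critical, and $k\ln b\sim2L$. Take $K$ from Lemma~\ref{lem:chaos} with $A=5$.

Let $H$ be a copy of $G_{n,p_1}$. Obtain two copies $G,G'$ of $G_{n,p}$ by adding random edges to $H$, independently for the two. They are $\rho$-correlated with $\rho=qp_1/(p(1-p_1))\le1-K/k$. Apply any rule to them. Given $H$, the sets $T,T'$ are independent and identically distributed, and they are solutions of $H$ when non-empty. By Lemma~\ref{lem:chaos} and Markov's inequality, with probability at least $c/3$,
\[
\Pr(T\ne\emptyset\mid H)\ge c/2\qquad\text{and}\qquad\Pr(|T\cap T'|\ge\eta k\mid H)\le\delta^4 .
\]
For such $H$, add a new vertex, joined to each old vertex with probability $p_1$. Apply Lemma~\ref{lem:two}(ii) to the law of $T$ given $H$ and $T\ne\emptyset$. Since $b^{\eta k}\to1$ and $\delta^4b^k\to0$, a.a.s.\ the new vertex has no neighbour in some solution of $H$. So $G_{n+1,p_1}$ has a $t$-sparse $(k+1)$-set with probability at least $c/4$. This set a.a.s.\ survives the deletion of a uniformly random vertex, again contrary to~\eqref{eq:contig}.
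\end{proof}

Finally, we show that three values may be needed. Let $k=\lceil n^{3/5}\rceil$ and choose $p$ with $\Pr(\alpha(G_{n,p})\ge k)=1/2$, so that $p=n^{-3/5+o(1)}$ and $pk\sim2L$. Put $y=k^2/(\e^2n)$. Bohman and Hofstad~\cite[Sections~2 and~3]{BH24} show that here $\alpha$ is a.a.s.\ $(1+o(1))y$ below its first moment threshold. They also show that in this range the expected number of independent sets changes by a factor $\Theta(\delta)$ from one size to the next, and that the probability that every vertex outside a given $k$-set has at least two neighbours in it is $\e^{-(1+o(1))pky}$. The expected number of independent $k$-sets with this property is therefore $\e^{(1+o(1))Ly-(2+o(1))Ly}=o(1)$. So a.a.s.\ every independent $k$-set extends to a $(k+1)$-set with at most one edge. For $t=2/(k+1)$ we have $m_k=0$ and $m_{k+1}=1$. Hence each of the events $\at\le k-1$ and $\at\ge k+1$ has probability $1/2-o(1)$.

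\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
(i) This is trivial for $m=0$, so let $r>0$. Put $\psi(\lambda)=\ln(1-r+r\e^\lambda)-r\lambda$. Then $\psi(0)=\psi'(0)=0$ and $\psi(\beta)=D$. Also $\psi''(\lambda)=r_\lambda(1-r_\lambda)$, where $r_\lambda=r\e^\lambda/(1-r+r\e^\lambda)$ is increasing and $r_\beta=p$. For $0\le x\le1$ we therefore have $\psi''(\pm x\theta\beta)\le r_{x\beta}\le\psi''(x\beta)/q$. Taylor's formula with integral remainder gives $\psi(\pm\theta\beta)\le\theta^2D/q$.

Suppose that $S$ is a solution and that $I$ violates $\ell$-flatness. If $\ell>k/2$, let $Q$ be the set of pairs of $S$ not inside $I$; then $e(Q)>r|Q|+z_j/\beta$. If $\ell\le k/2$, let $Q$ be the set of pairs inside $I$; then $e(Q)<r|Q|-z_j/\beta$. In both cases $|Q|\le jk$, so $|Q|\theta^2D/q\le\theta jL/20$. There are at most $\e^{h_j}$ choices of $I$. By Chernoff's method with parameter $\pm\theta\beta$, the probability is at most $\exp(h_j-\theta z_j+\theta jL/20)$, as required.

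(ii) By~\eqref{eq:tilt}, the binomial probability is at most $\e^{-N_\ell D+z_j}\le\binom nk^{-N_\ell/N}\e^{|\Gamma|+z_j}$. It remains to show that
\[
\binom k\ell\binom{n-k}{k-\ell}\binom nk^{-N_\ell/N}\le\e^{-jL/2+2h_j}.
\]
We have $\binom k\ell\le\e^{h_j}$, $j\le h_j$ and $kL\le\ln\binom nk\le k(L+1)$. For $\ell\le k/2$, use $\binom{n-k}{k-\ell}\le\delta^j\binom nk$ and $1-N_\ell/N\le j/(2k)$. For $\ell>k/2$, use $\binom{n-k}j\le\e^{jL+h_j}$ and $N_\ell/N\ge3j/(2k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $g=\e^{\lambda M}$ with $|\lambda|\le1$. Adding a missing edge raises $M$ by at most $1$, and at most $N$ missing edges raise it at all. Hence $q\sum_e\Exp|\partial_eg|\le N|\e^\lambda-1|\,\Exp g$. By~\eqref{eq:cov}, $|\Cov(M,g)|\le2pN|\lambda|\,\Exp g$. The derivative of $\ln\Exp\,\e^{\lambda(M-\Exp M)}$ is $\Cov(M,g)/\Exp g$, so this logarithm is at most $pN\lambda^2$. Now apply Markov's inequality with $\lambda=\pm\min\{1,y/(2pN)\}$.
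\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
(i) The transition operator $P$ restricted to slow steps is self-adjoint with respect to the stationary law. Jensen's inequality for the spectral measure of the constant function $1$ gives $\langle1,P^J1\rangle\ge\langle1,P1\rangle^J$.

(ii) Let $X$ be the $\nu$-measure of the family of sets kept whole. Then $\Exp X=u^s$ and $\Exp X^2\le u^{2s-s_0}+\pi u^s$, and $\Pr(X>0)\ge(\Exp X)^2/\Exp X^2$.
\end{proof}

\end{document}
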